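\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\1{\mathbf 1}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\ri{r_\infty}

\begin{document}

\title{Hypergraph degree sequences and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the degree sequences of $k$-uniform hypergraphs on $n$ vertices. For tournaments this is Moser's problem, and for graphs it was solved by Balister, Donderwinkel, Groenland, Johnston and Scott. Both solutions rest on linear criteria for realizability. For $k\ge3$, deciding realizability is NP-complete.

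We nevertheless find the precise asymptotics, for every $k\ge3$. The number of sequences is asymptotic to $C_k\gamma_k^nN^n/(n!\sqrt n)$, where $N=\binom{n-1}{k-1}$ and $-\log\gamma_k$ is the least relative entropy of $-\xi$ with respect to a sum of $k-1$ independent copies of $\xi$. We also show that almost all lattice points allowed by the linear relaxation are realizable, and we identify the scaling limit of a random degree sequence.
\end{abstract}

\maketitle

\section{Introduction}

A {\it $k$-uniform hypergraph} on $[n]$ is a family of $k$-element subsets of $[n]$, called edges. Its {\it degree sequence} $d=(d_1\le\cdots\le d_n)$ lists the numbers of edges at the vertices, in weakly increasing order. Throughout, $k\ge3$ is fixed, $m=k-1$, and $N=\binom{n-1}{m}$ is the largest possible degree.

For tournaments and graphs, the realizable sequences are described by the inequalities of Landau \cite{Lan} and of Erd\H os and Gallai \cite{EG}. No such description is expected for hypergraphs, since Deza, Levin, Meesum and Onn \cite{DLMO} showed that recognizing their degree sequences is NP-complete.

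There is, however, a natural relaxation. Give each $k$-set $e$ a weight $\omega_e\in[0,1]$, and call
\[
y_i=\frac1N\sum_{e\ni i}\omega_e,\qquad 1\le i\le n,
\]
the {\it degree vector} of the weights. These vectors form a polytope $K_n\subset[0,1]^n$, studied by Bhanu Murthy and Srinivasan \cite{BS} and by Klivans and Reiner \cite{KR}. We call a weakly increasing $d\in\Z^n$ {\it feasible} if $d/N\in K_n$ and $k$ divides $\sum d_i$. Degree sequences are feasible. Liu \cite{Liu} showed that the converse fails.

\subsection{Counting degree sequences}

Moser \cite{Mos} conjectured that the number of tournament score sequences is asymptotic to $C4^n/n^{5/2}$. The order was established by Winston and Kleitman \cite{WK} and Kim and Pittel \cite{KP}, and the conjecture by Kolesnik \cite{Kol}. Donderwinkel and Kolesnik \cite{DK} gave a proof by integrated random walks, and found the scaling limit of a random score sequence. For graphs, Balister, Donderwinkel, Groenland, Johnston and Scott \cite{BDGJS} obtained the asymptotics $C4^n/n^{3/4}$. Stanley \cite{Sta} had earlier counted the unsorted sequences, using the polytope.

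Let $H_k(n)$ be the number of degree sequences of $k$-uniform hypergraphs on $[n]$. Sufficient conditions for realizability, such as that of Li and Mikl\'os \cite{LM} for $k=3$, determine it up to an exponential factor. We know of no finer estimate. Our main result gives its precise asymptotics.

\begin{thm}\label{T_main}
For every $k\ge3$, there are constants $C_k>0$ and $0<\gamma_k<1$ such that, as $n\to\infty$,
\[
H_k(n)\sim C_k\,\frac{\gamma_k^n}{n!\,\sqrt n}\binom{n-1}{k-1}^n .
\]
\end{thm}

In particular, $H_3(n)$ is asymptotic to a constant times $(e\gamma_3n/2)^n/n$.

\subsection{The constants}

Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ real random variables with a density, and put $S_j=\xi_1+\cdots+\xi_j$. Then
\begin{equation}\label{E_gamma}
\log\gamma_k=-\min_\xi\,{\rm KL}(-\xi\,\|\,S_{k-1}),
\end{equation}
where KL is the relative entropy between the two laws. A normal $\xi$ gives $\gamma_k^2\ge e^{1-1/m}/m$, so that $\gamma_3>0.907$. We have no closed form for $\gamma_k$. The constant $C_k$ is given by \eqref{E_C} below, in terms of a minimizer in \eqref{E_gamma}.

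For $k=2$, the minimum in \eqref{E_gamma} would be $0$. In that case a typical sequence lies close to many flat faces of the polytope, which is why persistence probabilities appear in \cite{BDGJS}, as they do in \cite{DK}. For $k\ge3$, a typical sequence is pressed against a part of the boundary that is curved in the limit.

\subsection{Holes}

The sequences found by Liu turn out to be rare.

\begin{thm}\label{T_holes}
As $n\to\infty$, the proportion of feasible sequences that are degree sequences tends to $1$.
\end{thm}

Thus linear programming gives the right answer for almost all of the sequences that it accepts.

\subsection{Scaling random degree sequences}

Let $f$ be the minimizing density constructed in Section \ref{S_shape}. Let $F$ and $G$ be the distribution functions of $\xi$ and $S_m$. The ratio of their densities has a limit $\ri\in(0,1/m)$ at infinity. For two increasing sequences $\Gamma,\Gamma'$, consider the condition
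\begin{equation}\label{E_GR}
\sum_{i=1}^a\Gamma_i+\sum_{j=1}^b\Gamma'_j>mab,\qquad a,b\ge1 .
\end{equation}

\begin{thm}\label{T_scaling}
Let $d$ be a uniformly random degree sequence of length $n$. Then
\[
\Big(\sqrt n\,\big(d_{\lceil nx\rceil}/N-G(F^{-1}(x))\big),\ 0<x\le1\Big)
\]
converges in distribution, in the uniform topology, to a centered Gaussian process. Jointly with this, $(nd_i/N)_{i\ge1}$ and $(n-nd_{n+1-j}/N)_{j\ge1}$ converge to the points of two independent Poisson processes of rate $\ri$, conditioned on \eqref{E_GR}. The two limits are independent.
\end{thm}

The sums in \eqref{E_GR} are integrated random walks. Such walks therefore still govern the extreme degrees. Since $\ri<1/m$, they contribute only a constant factor, which we find to be $\sqrt{1-m^2\ri^2}$.

\subsection{Outline}

We construct $f$ in Section \ref{S_shape}. In Sections \ref{S_bdry} and \ref{S_key}, we decide which vectors near the limit shape belong to $K_n$. Section \ref{S_round} turns weights into hypergraphs. In Section \ref{S_count}, we count, by giving the sequence independent geometric increments.

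Passing to a continuum limit of a degree polytope goes back to Chatterjee, Diaconis and Sly \cite{CDS}, for graphs. Conditioning independent geometric variables is the device used by Fristedt \cite{Fri} for partitions. The letters $c,C$ denote positive constants that do not depend on $n$.

\section{The limit shape}\label{S_shape}

For a density $f$, we write $g=f^{*m}$ and $p=f^{*(m-1)}$.

\begin{prop}\label{P_f}
There is an even, positive, $C^2$ probability density $f$, decreasing on $[0,\infty)$, with the following properties.
\begin{enumerate}
\item The ratio $r=f/g$ satisfies $r'(w)=-wf(w)$, and $r(\pm\infty)=\ri$ with $0<\ri<1/m$.
\item We have $|f'|\le Cf$ on $\R$, and $f'\le-cf$ on $[1,\infty)$.
\end{enumerate}
\end{prop}

\subsection{A minimization problem}

Let $\cG$ be the set of laws of $VZ$, where $Z$ is standard normal and $V\ge0$ is independent of $Z$, with $\E V<\infty$. This set is closed under convolution, and under weak limits with bounded first moments. Its members have positive characteristic functions $\varphi$, and
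\begin{equation}\label{E_abs}
\E|\xi|=\frac2\pi\int_0^\infty\frac{1-\varphi(t)}{t^2}\,dt .
\end{equation}
Let $\xi$ have law $\mu\in\cG$, with quantile function $w_\mu$, and let $\rho\ge\E|\xi|/2$. Put
\[
R(x)=\rho-\int_{1/2}^xw_\mu,\qquad
\Phi(\rho,\mu)=R(0)+\frac{\E|S_k|}{2k}-\int_0^1\log R .
\]
Note that $R(0)=R(1)=\rho-\E|\xi|/2$.

\begin{lemma}\label{L_fixed}
The function $\Phi$ has a minimizer. Its law $\mu$ has a density $f$, and $f=rg$, where
\[
r(w)=\rho\exp\Big(-\int_0^{|w|}ug(u)\,du\Big).
\]
\end{lemma}

\begin{proof}
{\bf Existence.} As $\E|S_k|\ge\E|\xi|$, we have $\Phi\ge\rho/k-\log\rho$. Hence $\rho$ and $\E|\xi|$ are bounded along a minimizing sequence, and we may assume that $(\rho,\mu)$ converges. Write
\[
\Phi=\rho-\frac{k\E|\xi|-\E|S_k|}{2k}-\int_0^1\log R .
\]
The middle term converges, by \eqref{E_abs} and dominated convergence, because
\[
0\le\varphi^k-1-k(\varphi-1)\le k^2(1-\varphi)^2\le C\min(t^2,1).
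\]
The functions $R$ converge pointwise on $(0,1)$. By Fatou's lemma, the limit is admissible and is a minimizer. Call it $(\rho,\mu)$.

{\bf The equation.} Let $\nu=\mu^{*m}$ be the law of $VZ$, and put
\[
\Lambda(w)=\int_{(0,|w|]}u\,d\nu(u)=\frac1{\sqrt{2\pi}}\,\E\big[V(1-e^{-w^2/2V^2})\big].
\]
This is a Bernstein function of $w^2$. Hence $e^{-\Lambda}$ is a mixture of the functions $e^{-sw^2}$, $s\ge0$. It follows that $\tilde\mu=\tilde\rho e^{-\Lambda}\nu$ belongs to $\cG$, where $\tilde\rho$ is the normalizing constant.

Since $d(\tilde\rho e^{-\Lambda})=-w\,d\tilde\mu$, the function associated with $(\tilde\rho,\tilde\mu)$ is $\tilde R=\tilde\rho e^{-\Lambda}\circ w_{\tilde\mu}$. Let $D(x)=\int_0^x1/\tilde R$. Then $D(1)=1$, and $D(x)$ lies between $\nu(-\infty,w_{\tilde\mu}(x))$ and $\nu(-\infty,w_{\tilde\mu}(x)]$. In other words, $D(x)-1/2$ is a subgradient at $w_{\tilde\mu}(x)$ of the convex function $\Psi(u)=\E|u+S_m|/2$.

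Positivity of the characteristic functions gives $\tilde\varphi^k\ge\varphi^k+k\varphi^m(\tilde\varphi-\varphi)$. By \eqref{E_abs},
\begin{align*}
\frac{\E|\tilde S_k|-\E|S_k|}{2k}
&\le\int_0^1\big(\Psi(w_{\tilde\mu})-\Psi(w_\mu)\big)
\le\int_0^1(D-\tfrac12)(R-\tilde R)'\\
&=R(0)-\tilde R(0)-\int_0^1(R/\tilde R-1).
\end{align*}
Therefore
\[
\Phi(\tilde\rho,\tilde\mu)-\Phi(\rho,\mu)\le\int_0^1\big(\log(R/\tilde R)-R/\tilde R+1\big).
\]
The right hand side is negative unless $R=\tilde R$. Thus $\mu=\rho e^{-\Lambda}\nu$.

{\bf No atom.} It remains to show that $\alpha=\mu\{0\}$ vanishes. Suppose not. The equation gives $\alpha=\rho\alpha^m$. Replace the atom by a centered normal law of variance $\eps^2$, keeping $R(0)$ fixed.

Unless all $k$ summands come from the atom, $S_k$ has a density, and a centered perturbation changes its absolute mean by $o(\eps)$. So $\E|S_k|/2k$ increases by $\eps\alpha^k/\sqrt{2\pi k}+o(\eps)$.

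Next, $R(x)-R(0)$ is the largest value of $\E[-\xi;A]$ over events $A$ of probability $x$. Hence $R$ does not decrease. On the interval of length $\alpha$ that corresponds to the atom, where $R=\rho$, it increases by at least $\eps\alpha\phi(z)$. Here $\phi$ is the normal density, and $z$ is the normal quantile of the relative position in this interval. So $\int\log R$ increases by at least
\[
\frac{\eps\alpha^2}\rho\int\phi^2+o(\eps)=\frac{\eps\alpha^k}{\sqrt{4\pi}}+o(\eps).
\]
As $k>2$, this contradicts minimality.
\end{proof}

\subsection{Regularity and tails}

\begin{proof}[Proof of Proposition \ref{P_f}]
Take $f$ from Lemma \ref{L_fixed}. It is even, positive and decreasing on $(0,\infty)$, since it is a mixture of centered normal densities. Also $r'=-wf$ and $\ri=\rho e^{-\E|S_m|/2}>0$.

Write $\rho p$ as the sum of a function bounded by some $A$ and a function $p_1\ge0$ of integral at most $1/2$. Then $f\le A+p_1*f$, and iterating gives $f\le2A$. Hence $f'$ and $p'$ are integrable. It follows that $g'=f'*p$ is bounded and continuous, and then so is $f'$. Finally $g''=f'*p'$ is continuous, so $f=rg$ is $C^2$.

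By exchangeability, $wg=m(wf)*p$. That is, $(\log r)'=mr'*p$. With $u=r-\ri>0$, this integrates to
\[
\log(1+u/\ri)=m\,u*p .
\]
As $p$ has a finite first moment, and $u$ is bounded and vanishes at infinity, $\int_{-A}^A(u*p-u)\to0$ as $A\to\infty$. Hence
\[
\int_{-A}^A\big(\log(1+u/\ri)-mu\big)\to0 .
\]
If $m\ri\ge1$, the integrand would be negative everywhere. This proves (1).

Fix $A$ with $mr(A)<1$, and let $M(t)=\E\min(e^{t|\xi|},B)$ for some $B\ge1$. The function inside the expectation is submultiplicative, so $f=rg$ gives
\[
M(t)-1\le\rho(e^{tA}-1)+r(A)(M(t)^m-1).
\]
For small $\eta,t_0>0$, not depending on $B$, this rules out $M(t)=1+\eta$ when $t\le t_0$. By continuity, $M(t_0)<1+\eta$ for all $B$. Since $f$ is monotone, $f(w)\le Ce^{-t_0|w|}$. In the other direction, for $w\ge2$,
\[
f(w)\ge\ri\int_1^2p(s)f(w-s)\,ds\ge cf(w-1).
\]
Therefore $\psi(s)=-\log f(\sqrt s)$ is of order $\sqrt s$ as $s\to\infty$. It is also concave and increasing, since $f(\sqrt s)$ is a Laplace transform. Thus
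\[
\frac{\psi(Bs)-\psi(s)}{Bs}\le\psi'(s)\le\frac{\psi(s)-\psi(0)}s .
\]
Taking $B$ large shows that $\psi'(s)$ is of order $s^{-1/2}$ on $[1,\infty)$. This gives (2).
\end{proof}

From now on, $\xi$ has density $f$ and $R=r\circ F^{-1}$. The function $G\circ F^{-1}$ has derivative $1/R$. By Proposition \ref{P_f},
\begin{equation}\label{E_tail}
f\asymp g\asymp\min(F,1-F),\qquad f(u)\le Ce^{-c(u-w)}f(w)\quad(u\ge w\ge0).
\end{equation}

\subsection{The constant $\gamma_k$}

We write $\ip uv=\int uvf$, and $w$ also denotes the identity function. For ${\bf w}\in\R^k$, let $\Sigma=w_1+\cdots+w_k$. A {\it kernel} is a symmetric measurable function $W:\R^k\to[0,1]$, and its {\it degree function} is
\[
DW(w)=\E\,W(w,\xi_2,\ldots,\xi_k).
\]
The kernel $W^*=\1\{\Sigma>0\}$ has degree function $G$. For any kernel,
\begin{equation}\label{E_supp}
\ip w{DW}=\tfrac1k\E[W(\xi_1,\ldots,\xi_k)S_k]\le\tfrac1k\E(S_k)_+=\ip wG=1-\ri .
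\end{equation}
The last equality is $\int rg=1$, integrated by parts. We define
\[
\log\gamma_k=-\int_0^1\log R=-{\rm KL}(\xi\,\|\,S_m).
\]
As $f\ne g$, we have $\gamma_k<1$.

To verify \eqref{E_gamma}, let $\tilde\xi$ have any density, with quantile function $\tilde w$, and put $\tilde D(x)=\P(\tilde w(x)+\tilde S_m>0)$. Then $\tilde D\circ F$ is the degree function of a kernel. Integration by parts and \eqref{E_supp} give
\[
\int_0^1R\tilde D'\le\ri+\ip w{\tilde D\circ F}\le1 .
\]
By Jensen's inequality, $-{\rm KL}(-\tilde\xi\,\|\,\tilde S_m)=\int_0^1\log\tilde D'\le\log\gamma_k$, as required.

\section{The boundary}\label{S_bdry}

\subsection{The curvature}

On the hyperplane $\{\Sigma=0\}$, we use Lebesgue measure in any $k-1$ of the coordinates. For $v$ with $vf\in L^2=L^2(\R,dw)$, define
\begin{align*}
\cL v(w)&=g(w)v(w)+m\int p(w+u)v(u)f(u)\,du,\\
\cE(v)&=\ip v{\cL v}=\frac1k\int_{\Sigma=0}\Big(\sum_iv(w_i)\Big)^2\prod_if(w_i).
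\end{align*}

\begin{lemma}\label{L_taylor}
Let $v\in C_c^\infty$ and $W_s=\1\{\sum_i(w_i+sv(w_i))>0\}$. As $s\to0$,
\begin{align}
DW_s&=G+s\cL v+O(s^2f),\label{E_t1}\\
\tfrac1k\E\Big(\sum_{i=1}^k(\xi_i+sv(\xi_i))\Big)_+&=\ip{w+sv}G+\tfrac12s^2\cE(v)+O(s^3),\label{E_t2}\\
\ip w{DW_s-G}&=-\tfrac12s^2\cE(v)+O(s^3).\label{E_t3}
\end{align}
\end{lemma}

\begin{proof}
Let $f_s$ be the density of $\xi+sv(\xi)$. Its first two derivatives in $s$ are $O(f)$, and the first equals $-(fv)'$ at $s=0$. We have
\[
DW_s(w)=\int_{-w-sv(w)}^\infty f_s^{*m}.
\]
The derivative at $s=0$ is $\cL v$. The second derivative consists of bounded terms supported where $v$ is, and a tail integral of $\partial_s^2f_s^{*m}$. The latter function is $O(g)$ and has total integral $0$. So \eqref{E_t1} follows from \eqref{E_tail}.

Let $h(s)$ be the left hand side of \eqref{E_t2}. Then $h'(s)=\ip v{DW_s}$, which gives \eqref{E_t2}. Also $\ip w{DW_s}=h(s)-sh'(s)$, which gives \eqref{E_t3}.
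\end{proof}

Conversely, we will need to produce a prescribed change of degrees by moving the threshold. The next lemma solves the linearized problem explicitly. Fix a smooth probability density $\beta$ supported in $[-1,1]$.

\begin{lemma}\label{L_flux}
Let $Y\in L^2$ and $\ip wY=0$. There is a function
\[
J=\big(A(w_1)\beta(w_2)-B(w_1)\beta'(w_2)\big)\prod_{j\ge4}\beta(w_j)
\]
on $\{\Sigma=0\}$ whose $k$ marginals add up to $Yf$. The function $a=(|A|+|B|)/f^2$ satisfies
\[
\|af\|_2\le C\|Y\|_2,\qquad\sup a\le C\sup|Y/f|,\qquad\sup af^2\le C\sup|Y| .
\]
\end{lemma}

\begin{proof}
The marginals of $\prod_{j\ne3}\beta(w_j)$ add up to a smooth, compactly supported function $\mu_0$, with integral $k$ and first moment $0$. Put
\[
t=\frac1k\int Yf,\qquad\mu=Yf-t\mu_0,\qquad B(w)=\int_{-\infty}^w\mu,\qquad A=\mu+t\beta .
\]
Then $\int\mu=0$ and $\int B=-\int w\mu=0$. It suffices to check that
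\[
\big(\mu(w_1)\beta(w_2)-B(w_1)\beta'(w_2)\big)\prod_{j\ge4}\beta(w_j)
\]
has first marginal $\mu$, and that its other marginals vanish. For $w_3$, this follows from $\mu*\beta=B*\beta'$. For the other coordinates, it follows from $\int\mu=\int B=\int\beta'=0$.

For $w\ge0$, we have $B(w)=-\int_w^\infty\mu$. By \eqref{E_tail},
\[
\frac{|B(w)|}{f(w)}\le C\int_w^\infty e^{-c(u-w)}\frac{|\mu(u)|}{f(u)}\,du,
\]
and similarly for $w\le0$. The first bound follows by Young's inequality, the second from $\int_w^\infty f^2\le Cf(w)^2$, and the third is immediate.
\end{proof}

On the support of $J$, we have $\prod_if(w_i)\asymp f(w_1)^2$. Hence, by the Cauchy--Schwarz inequality,
\[
\ip vY=\int_{\Sigma=0}J\sum_iv(w_i)\le C\|Y\|_2\,\cE(v)^{1/2}.
\]
The map $vf\mapsto\cL v$ is bounded and self-adjoint on $L^2$, and it annihilates $wf$. Taking $Y=vf$ shows that it is invertible on the orthogonal complement of $wf$. Therefore, on the space of $Y\in L^2$ with $\ip wY=0$,
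\begin{equation}\label{E_Q}
Q(Y)=\tfrac12\ip{\cL^{-1}Y}Y=\sup_{v\in C_c^\infty}\big(\ip vY-\tfrac12\cE(v)\big)
\end{equation}
is a continuous quadratic form. Moreover, we can choose $v\in C_c^\infty$ with $\|\cL v-Y\|_2$ and $|\cE(v)/2-Q(Y)|$ as small as we like.

\subsection{From kernels to weights}

Divide $\R$ into consecutive cells $I_1,\ldots,I_n$, each of probability $1/n$ under $f$. We identify vectors in $\R^n$ with step functions. We write $\bar u$ for the vector of cell means of a function $u$, taken with respect to $f$. Let $i'=\min(i,n+1-i)$. By \eqref{E_tail},
\begin{equation}\label{E_cell}
\bar f_i\asymp\sup_{I_i}f\asymp\frac{i'}n,\qquad
\int_{I_i}|w-\bar w|f^2\le\frac C{n^2},\qquad
|\bar w_i|\le C\log n .
\end{equation}
Also, $G$ varies by $O(1/n)$ on each cell.

For $\delta\in\R^n$, let $\delta^\sharp$ be the function equal to $\delta_if/\bar f_i$ on $I_i$. Put
\[
\|\delta\|=\|\delta^\sharp\|_2,\qquad T(\delta)=-n\ip w\delta .
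\]
Then $\|\delta\|^2\asymp\sum_i\delta_i^2/i'$. By \eqref{E_cell}, if $|\delta_i|\le Ci'/n$ and $\max_i|\delta_i|\to0$, then
\begin{equation}\label{E_sharp}
-n\ip w{\delta^\sharp}=T(\delta)+o(1).
\end{equation}

A kernel $W$ gives weights, by averaging over products of $k$ distinct cells. Let $y(W)\in K_n$ be their degree vector, and let $y^*=y(W^*)$.

Say that $\xi_1,\ldots,\xi_k$ {\it collide} if two of them lie in the same cell. This event is independent of $\xi_1$, and has probability $\pi_n\sim km/2n$. Write $\E^\bullet$ and $\E^\circ$ for expectations given that it does or does not occur. Then
\begin{equation}\label{E_coll}
y(W)_i=\overline{DW}_i+\pi_n\big(\E^\circ[W\mid\xi_1\in I_i]-\E^\bullet[W\mid\xi_1\in I_i]\big).
\end{equation}
In particular, $y^*=\bar G+O(1/n)$. For fixed $i$, both $ny_i^*$ and $n(1-y^*_{n+1-i})$ tend to $\Gamma_i^*=(i-1/2)/\ri$.

We say that kernels $W_n$ are {\it close} to $W^*$ if $W_n-W^*\to0$ uniformly outside the set $\{|\Sigma|\le\max_j\eps_n(w_j)\}$, for some functions $\eps_n\le1$ that tend to $0$ locally uniformly. In this case, uniformly in $i$,
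\begin{equation}\label{E_close}
y(W_n)_i-y_i^*=\overline{DW_n}_i-\bar G_i+o(1/n).
\end{equation}
Indeed, the exceptional set has probability $o(1)$ under both conditional laws in \eqref{E_coll}. If $I_i$ is far from the origin, this is because $|\Sigma|>1$ with high probability. Otherwise, it is because $k\ge3$ leaves at least one cell free, so that the limiting laws of $\Sigma$ have no atoms.

\begin{lemma}\label{L_nec}
Let $v\in C_c^\infty$. Uniformly over $y=y^*+\delta\in K_n$,
\[
T(\delta)\ge\sqrt n\,\ip v\delta-\tfrac12\cE(v)-o(1).
\]
Furthermore,
\[
q_n=n\ip w{y^*-G}\to q=\frac m2\big(\E(S_k)_+-\E(\xi_1+S_m)_+\big).
\]
\end{lemma}

\begin{proof}
Let $u=w+v/\sqrt n$ and $U=\sum_{i=1}^ku(\xi_i)$. For any $y\in K_n$, we have $\ip uy\le\E^\circ U_+/k$. The function $G^\circ(w)=\E^\circ[W^*\mid\xi_1=w]$ equals $G+O(1/n)$, and its cell means are $y^*$. Hence
\begin{equation}\label{E_ystar}
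\tfrac1k\E^\circ[W^*U]-\ip u{y^*}=\ip{u-\bar u}{G^\circ-y^*}=o(1/n).
\end{equation}
Since $U_+-W^*U\ge0$, it follows that
\[
\ip u\delta\le\frac{\E[U_+-W^*U]}{k(1-\pi_n)}+o(1/n)=\frac{\cE(v)}{2n}+o(1/n),
\]
by \eqref{E_t2}. This is the first claim. Taking $v=0$ in \eqref{E_ystar}, we find that
\[
q_n=\frac nk\,\pi_n\big(\E^\circ(S_k)_+-\E^\bullet(S_k)_+\big)+o(1),
\]
which gives the second.
\end{proof}

\subsection{Small perturbations}

The next lemma is a converse to Lemma \ref{L_nec}, up to a constant factor. Its hypotheses allow $\delta$ to be as rough as a random walk.

\begin{lemma}\label{L_small}
There are constants $c_1,C_1>0$ with the following property. Suppose that $\delta=\delta^{(n)}$ satisfies $|\delta_i|\le c_1i'/n$ and $\max_i|\delta_i|\to0$, that $T(\delta)$ is bounded, and that
\[
\liminf_{n\to\infty}\big(T(\delta)-C_1n\|\delta\|^2\big)>0 .
\]
Then $y^*+\delta$ is within $o(1/n)$ of $K_n$, in the maximum norm.
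\end{lemma}

\begin{proof}
By \eqref{E_close}, it suffices to find kernels close to $W^*$ with degree function $G+\delta^\sharp$.

Let $W^0$ equal $1/2$ on the box $[-2,2]^k$, and $W^*$ elsewhere. Let $z=DW^0-G$, so that $\ip wz<0$. Suppose that $\eta$ is supported in $[-2,2]$, and that $\sup|\eta|$ is smaller than a suitable constant. Then there is a kernel $W^\eta$ with $DW^\eta=G+z+\eta$. Indeed, with $b=\P(|\xi|\le2)$, add
\[
b^{-m}\Big(\sum_i\eta(w_i)-\frac mb\ip1\eta\Big)
\]
to $W^0$ on the box.

Put $t=\ip w{\delta^\sharp}/\ip wz$. By \eqref{E_sharp}, $t$ is positive and of order $1/n$, and $t\ge cC_1\|\delta\|^2$. Apply Lemma \ref{L_flux} to $Y=2(\delta^\sharp-tz)$.

We now spread $J$ over a thin layer, in the direction of $w_2$. Extend $J$ to $\R^k$ by replacing $w_2$ with $w_2-\Sigma$. Let $\eps=Ma(w_1)$, where $M$ is a large constant, and set
\[
\Delta=\frac{J_+}\eps\1\{-\eps<\Sigma<0\}-\frac{J_-}\eps\1\{0<\Sigma<\eps\}.
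\]
If $c_1$ is small in terms of $M$, then $\eps\le1$. On the support of $\Delta$, we then have $\prod_if(w_i)\asymp f(w_1)^2$, and so $|\Delta|\le(C/M)\prod_if(w_i)$. The sign of $\Delta$ is opposite to that of $\Sigma$. Hence, for $M$ large,
\[
W'=W^*+\frac1{m!\prod_if(w_i)}\sum_{\sigma}\Delta(w_{\sigma(1)},\ldots,w_{\sigma(k)})
\]
is a kernel, where $\sigma$ runs over all permutations. The function $f\cdot(DW'-G)$ is the sum of the marginals of $\Delta$.

These marginals agree with those of $J$, except for the second. On the hyperplane, $J_\pm$ are Lipschitz in $w_2$, with constant $Ca(w_1)f(w_1)^2$. So the second marginals differ by at most $C\int a^2f^2$, and only in $[-2,2]$. Thus $DW'=G+Y+\eta$, where $\eta$ is supported in $[-2,2]$ and
\[
\sup|\eta|\le C\|Y\|_2^2\le C(\|\delta\|^2+t^2).
\]
If $C_1$ is large, then $\eta/2t$ is small enough to define
\[
W=\tfrac12W'+(\tfrac12-t)W^*+tW^{-\eta/2t}.
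\]
This kernel has degree function $G+\delta^\sharp$. It is close to $W^*$, because $t\to0$ and $\sup|Y|\to0$.
\end{proof}

\section{The key criterion}\label{S_key}

Let $y=y^*+\delta$ be a weakly increasing vector, depending on $n$. We say that it {\it converges to $(\tau,Y,\Gamma,\Gamma')$} if the following hold:
\begin{itemize}
\item $T(\delta)\to\tau$, and $\sqrt n\,\delta^\sharp\to Y$ in $L^2$;
\item $ny_i\to\Gamma_i>0$ and $n(1-y_{n+1-i})\to\Gamma'_i>0$, for each fixed $i$;
\item $\lim_{L\to\infty}\limsup_{n\to\infty}\max_{i'\ge L}n|\delta_i|/i'=0$.
\end{itemize}
In this case $\ip wY=0$, by \eqref{E_sharp}. Also, $\Gamma_i/i$ and $\Gamma'_i/i$ tend to $1/\ri$.

\begin{prop}\label{P_key}
Suppose that $y$ converges to $(\tau,Y,\Gamma,\Gamma')$.
\begin{enumerate}
\item If $\tau<Q(Y)$, or if one of the inequalities \eqref{E_GR} is strictly reversed, then $y\notin K_n$ for all large $n$.
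\item If $\tau>Q(Y)$ and \eqref{E_GR} holds, then there is a $c>0$ such that, for all large $n$, $y$ is the degree vector of weights in $[c/n,1-c/n]$.
\end{enumerate}
\end{prop}

We will use two standard facts. First, Hakimi's theorem \cite{Hak} states that the edges of a multigraph can be assigned to their ends, with each vertex $u$ receiving at most $x_u$ of them, if and only if every vertex set $U$ spans at most $\sum_{u\in U}x_u$ edges. This holds for integers $x_u$, and also for real $x_u$ if edges may be divided between their ends.

Second, for any $\eta\in\R^n$ with mean $\eta_0$, the signed weights
\begin{equation}\label{E_lin}
\eta_0+\frac{n-1}{n-k}\sum_{i\in e}(\eta_i-\eta_0)
\end{equation}
have degree vector $\eta$. They are of size $O(\max_i|\eta_i|)$.

\begin{proof}
The first case of (1) follows from Lemma \ref{L_nec} and \eqref{E_Q}. For the second, consider a $k$-set $e$ with exactly one vertex among the first $a$, and exactly one among the last $b$. It contributes $\omega_e/N$ to $\sum_{i\le a}y_i$ and $(1-\omega_e)/N$ to $\sum_{j\le b}(1-y_{n+1-j})$. The number of such sets is $(1+o(1))mabN/n$, and the claim follows.

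We turn to (2). The ratio of the two sides of \eqref{E_GR} has lower limit at least $1/m\ri>1$, as $a+b\to\infty$. It is therefore bounded away from $1$. Consequently, \eqref{E_GR} survives a change of all $\Gamma_i,\Gamma_i'$ by a small relative amount.

It suffices to show that $y$ is within $o(1/n)$ of $K_n$. Indeed, for small $c$, this statement then also applies to the vector $y^+$ defined by $y_i=(1-4c/n)y_i^++2c/n$. By \eqref{E_lin}, we obtain weights for $y$ in $[c/n,1-c/n]$.

Put
\[
\hat y=y^*+\frac\delta{1-\eps},\qquad\hat\Gamma=\frac{\Gamma-\eps\Gamma^*}{1-\eps},\qquad\hat\Gamma'=\frac{\Gamma'-\eps\Gamma^*}{1-\eps}.
\]
We fix $\eps>0$ so small that $Q(Y)<(1-\eps)\tau$, that $\hat\Gamma,\hat\Gamma'$ are positive, and that $\sum_{i\in I}\hat\Gamma_i+\sum_{j\in J}\hat\Gamma'_j\ge m|I||J|$ for all finite sets $I,J$. We will find $y'\in K_n$ that approximates $\hat y$, and then remove the error with Lemma \ref{L_small}.

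{\bf The bulk.} Choose $v\in C_c^\infty$ such that
\begin{equation}\label{E_choice}
\frac{1-\eps}\eps\Big(\frac\tau{1-\eps}-\frac{\cE(v)}2\Big)
>C_1\Big(\frac{1-\eps}\eps\Big)^2\Big\|\frac Y{1-\eps}-\cL v\Big\|_2^2 .
\end{equation}
This is possible by the remark after \eqref{E_Q}. Let $\omega^v$ be the weights given by the kernel $W_{1/\sqrt n}$ in Lemma \ref{L_taylor}, and let $y^*+\delta^v$ be their degree vector. By that lemma, \eqref{E_cell} and \eqref{E_close},
\begin{equation}\label{E_bulk}
\max_i\frac{n|\delta^v_i|}{i'}\to0,\qquad\sqrt n\,(\delta^v)^\sharp\to\cL v\ \text{ in }L^2,\qquad T(\delta^v)\to\frac{\cE(v)}2 .
\end{equation}

{\bf The extremes.} Fix an integer $M$. Call the first $M$ vertices {\it low} and the last $M$ {\it high}. By Hakimi's theorem, there are $b_{ij}\in[0,1]$, for $i,j\le M$, with
\[
m\sum_jb_{ij}\le\hat\Gamma_i,\qquad m\sum_i(1-b_{ij})\le\hat\Gamma'_j .
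\]
We modify $\omega^v$ as follows. A set with exactly one low vertex $i$ and exactly one high vertex $n+1-j$ gets weight $b_{ij}$. Any other set with a low vertex gets weight $0$. Any remaining set with a high vertex gets weight $1$.

A low vertex $i$ now has degree at most $(\hat\Gamma_i+o(1))/n$. A high vertex $n+1-j$ has degree at least $1-(\hat\Gamma'_j+o(1))/n$. Every other degree has changed by at most $(2mM+o(1))/n$. The sum of the absolute changes of the weights is $O(N/n)$, since the low degrees and the complements of the high degrees are $O(1/n)$, both before and after.

Next, average these modified weights over $M=2L,4L,\ldots,2^SL$. The values of $M$ that are less than $i'$ add up to at most $2i'$. Hence, for $i\le2^SL$, the degree of $i$ multiplied by $n$ has upper limit at most
\[
\begin{cases}
\hat\Gamma_i,&i\le2L;\\
\max(\hat\Gamma_i,\Gamma_i^*)+5mi/S,&i>2L.
\end{cases}
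\]
The last $2^SL$ vertices satisfy the corresponding bounds. All other vertices have degree within $5mi'/Sn$ of $y_i^*+\delta_i^v$.

Finally, if a vertex $i\le2^SL$ has degree less than $\hat\Gamma_i/n$, we raise it to this value. We do so by moving the weights of all sets containing $i$ toward $1$, by a common proportion $O(1/n)$. This changes each other degree by $O(n^{-2})$. We treat the last $2^SL$ vertices symmetrically. Let $y'\in K_n$ be the resulting degree vector.

For $L$ and $S$ large but fixed, the convergence of $y$ and \eqref{E_bulk} now give
\begin{equation}\label{E_env}
|\hat y_i-y_i'|\le\eps c_1i'/n,\qquad 1\le i\le n,
\end{equation}
for all large $n$. Moreover, $\eta=y'-y^*-\delta^v$ satisfies $\sum_i|\eta_i|=O(1/n)$. Therefore $T(\eta)\to0$ and $n\|\eta\|^2\to0$.

{\bf The error.} Put $\delta''=(1-\eps)(\hat y-y')/\eps$, so that
\[
y=(1-\eps)y'+\eps(y^*+\delta'').
\]
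We have $\max_i|\delta_i''|\to0$. By \eqref{E_bulk}, $T(\delta'')$ and $C_1n\|\delta''\|^2$ converge to the left and right hand sides of \eqref{E_choice}. Together with \eqref{E_env}, this shows that Lemma \ref{L_small} applies to $\delta''$. As $K_n$ is convex, the proof is complete.
\end{proof}

\section{Rounding}\label{S_round}

The margin $c/n$ in Proposition \ref{P_key} is enough to avoid all holes.

\begin{prop}\label{P_round}
Fix $c>0$ and let $n$ be large. Suppose that $d\in\Z^n$, that $k$ divides $\sum d_i$, and that $d/N$ is the degree vector of weights in $[c/n,1-c/n]$. Then some $k$-uniform hypergraph has degrees $d$.
\end{prop}

\begin{proof}
We first set aside some edges, to absorb the rounding error. Take a graph on $[n]$ of bounded degree, in which at least $\min(|U|,n-|U|)$ edges leave each set $U$. A random regular graph of large, fixed, even degree will do \cite{Bol}. Replace each edge by $4k+8$ parallel copies.

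To each edge $uv$ of this multigraph, attach a pair of $k$-sets $A\cup\{u\}$ and $A\cup\{v\}$, where $|A|=k-1$. Choosing the sets $A$ greedily, we can ensure that all these $k$-sets are distinct, and that each vertex lies in $O(1)$ of them. We call them {\it reserved}.

Give weight $1/2$ to every reserved set. This changes the unnormalized degrees by $O(1)$. We compensate by adding the weights \eqref{E_lin} to the unreserved sets only. These are $O(1/N)=o(1/n)$, so all weights remain in $[0,1]$. Each degree now differs from $d_i$ by $O(1/N)$, and the total weight differs from $\sum d_i/k$ by $O(n/N)=o(1)$.

The Beck--Fiala theorem \cite{BF} states that, if each column of a $0/1$ matrix has at most $t$ ones, then any vector in the unit cube can be rounded to a $0/1$ vector while changing each row sum by at most $t$. Apply it to the unreserved weights, with one row for each vertex and one for the total weight, so that $t=k+1$.

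The degrees and the total weight are now integers, as the multigraph has even degrees. By adding or removing at most $k+2$ unreserved edges, we make the total weight equal to $\sum d_i/k$. There are enough such edges, since $\binom nk/n\gg n$. The degrees now fall short of $d$ by an integer vector $\eta$, with $\sum\eta_i=0$ and $|\eta_i|\le2k+4$.

By the expansion property and Hakimi's theorem, the edges of the multigraph can be assigned to their ends so that each $u$ receives exactly $\deg(u)/2+\eta_u$ of them. From each reserved pair, keep the set that contains the assigned end. The resulting hypergraph has degrees $d$.
\end{proof}

\section{The random walk}\label{S_count}

\subsection{The key formula}

Put $\lambda=n/N$ and $r_i=R(i/n)$. Let $X_0,\ldots,X_n$ be independent, with
\[
\P(X_i=j)=(1-e^{-\lambda r_i})e^{-\lambda r_ij},\qquad j\ge0 .
\]
Set $d_i=X_0+\cdots+X_{i-1}$ and $y=d/N=y^*+\delta$. Weakly increasing sequences in $\{0,\ldots,N\}$ correspond to the outcomes with $\sum X_i=N$.

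Since $r'=-wf$, we have $\bar w_i=n(r_{i-1}-r_i)$. So, when $\sum X_i=N$, summation by parts and \eqref{E_supp} give
\[
\lambda\sum_ir_iX_i=n(\ri+\ip wy)=n+q_n-T(\delta).
\]
We put $T=n+q_n-\lambda\sum_ir_iX_i$ for all outcomes. Then
\begin{equation}\label{E_key}
H_k(n)=\frac{e^{n+q_n}}{\prod_i(1-e^{-\lambda r_i})}\;
\E\Big[e^{-T};\ \sum_iX_i=N,\ d\text{ is a degree sequence}\Big].
\end{equation}
The same formula counts feasible sequences, with the event changed accordingly.

The function $\log R$ is absolutely continuous on $[0,1]$. The trapezoid rule therefore gives $\sum_i\log r_i=-n\log\gamma_k+\log\ri+o(1)$. Hence
\begin{equation}\label{E_prod}
\prod_i(1-e^{-\lambda r_i})^{-1}\sim\frac{e^\kappa\gamma_k^n}{\ri\lambda^{n+1}},
\end{equation}
where $\kappa=\lim\frac\lambda2\sum_ir_i$. This limit is $\int_0^1R$ if $k=3$, and $0$ otherwise.

\subsection{A local limit theorem}

Let $B$ be a standard Brownian motion. Let $\mathbf Y$ be the Gaussian process $x\mapsto\int_0^xdB/R$, conditioned on $\mathbf Y(1)=B(1)=0$, and let $Y=\mathbf Y\circ F$. Since the variance of $\mathbf Y(x)$ is $O(\min(x,1-x))$, we have $Y\in L^2$ almost surely, by \eqref{E_tail}. Also $\ip wY=B(1)=0$.

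Let $\Gamma,\Gamma'$ be the points of two Poisson processes of rate $\ri$, independent of each other and of $\mathbf Y$. Put $\sigma^2=\int_0^1R^{-2}-1$. This is positive, since $\int_0^1R^{-1}=1$ and $R$ is not constant.

\begin{lemma}\label{L_llt}
Uniformly in $\tau$,
\[
\P\Big(\sum X_i=N,\ \tau\le T\le\tau+1\Big)\le C\lambda/n .
\]
For fixed $\tau$, let $\cB$ be this event, with the further condition that $k$ divides $\sum d_i$. Then
\[
\P(\cB)\sim\frac\lambda{2\pi k\sigma n}.
\]
The laws of $y$ given $\cB$ can be coupled so that, almost surely, $y$ converges to $(U,Y,\Gamma,\Gamma')$ and $\sqrt n\,\delta_{\lceil nx\rceil}\to\mathbf Y(x)$ uniformly. Here $U$ is uniform on $[\tau,\tau+1]$, and independent of the rest.
\end{lemma}

\begin{proof}
The variable $\lambda X_i$ has mean $1/r_i+O(\lambda)$, variance $1/r_i^2+o(1)$ and bounded third moment. As $n\lambda=O(1)$, the vector $(\lambda\sum X_i-n,-T)$ has bounded mean. Its covariance matrix, divided by $n$, tends to
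\[
\begin{pmatrix}1+\sigma^2&1\\1&1\end{pmatrix}.
\]

We apply Fourier inversion to $\sum X_i$, to $T$, and to $\sum d_i=\sum(n-i)X_i$ modulo $k$. It suffices to test $T$ against functions with compactly supported Fourier transform. The frequency of $X_i$ is then
\[
\zeta_i=\lambda(\theta_1+\theta_2r_i)+2\pi j(n-i)/k,
\]
where $|\theta_1|\le\pi/\lambda$, $\theta_2$ is bounded and $0\le j<k$. The characteristic function of $X_i$ has modulus at most
\[
\big(1+c\lambda^{-2}\operatorname{dist}(\zeta_i,2\pi\Z)^2\big)^{-1/2}.
\]
If $j\ne0$, this distance is at least $c$ for one of any two consecutive $i$. The contribution is then $(C\lambda)^{cn}$, which is negligible. If $j=0$, the distance is at least $c\lambda|\theta|$ for a positive proportion of the $i$, because $R$ is strictly monotone on each half of $[0,1]$. The product is then at most $(1+c|\theta|^2)^{-cn}$.

The first two claims follow by dominated convergence, on the scale $\theta=O(n^{-1/2})$. The same argument proves the upper bound for the sums over $i\le n/2$ alone, or over $i>n/2$ alone, uniformly in the prescribed values.

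Now insert further frequencies, for finitely many of the $\sqrt n\,\delta_{\lceil nx\rceil}$ and for finitely many of the first and last $\lambda X_i$. The former change each $\zeta_i$ by $O(\lambda/\sqrt n)$, and the latter affect boundedly many factors. So the same domination applies. Note that $\E\delta_i=O(1/n)$, since $G\circ F^{-1}$ has derivative $1/R$. We find that, given $\cB$, these variables and $T$ converge jointly to the stated limits.

It remains to prove tightness. By the upper bound for $i>n/2$, the law of $(X_i)_{i\le n/2}$ given $\cB$ has bounded density with respect to its unconditioned law. Under the latter, $n\delta_i$ is a sum of $i$ independent, centered variables with bounded moments, plus $O(1)$. Hence $\sqrt n\,\delta_{\lceil nx\rceil}$ is tight in the uniform topology on $(0,1/2]$, and
\[
\E\sum_{i\le\eps n}\frac{n\delta_i^2}i\le C\eps .
\]
By Kolmogorov's inequality on dyadic blocks, $\max_{L\le i\le n/2}n|\delta_i|/i\to0$ in probability as $L\to\infty$, uniformly in $n$. The other half is symmetric, since $1-y_i=\sum_{j\ge i}X_j/N$ on $\cB$.

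Therefore $\sqrt n\,\delta^\sharp$ is tight in $L^2$. The sequences $(n\delta_i/i)_{i\le n/2}$ and $(n\delta_{n+1-i}/i)_{i\le n/2}$ are tight in the space of null sequences. Skorokhod's representation theorem gives the coupling.
\end{proof}

\subsection{The extreme degrees}

\begin{lemma}\label{L_GR}
Condition \eqref{E_GR} holds with probability $\sqrt{1-m^2\ri^2}$.
\end{lemma}

\begin{proof}
Rescale the processes to rate $1$, so that $m$ is replaced by $\theta=m\ri<1$. For a multigraph $\Lambda$, let $P(\Lambda)$ be the set of vectors $x$ such that a mass $\theta$ on each edge can be divided between its ends, with each $u$ receiving at most $x_u$. Let $V(\Lambda)$ be the integral of $e^{-s\sum x_u}$ over this convex set.

If $\ell$ is an edge and not a loop, then $P(\Lambda)$ is the Minkowski sum of $P(\Lambda-\ell)$ and a segment. The projection along this segment is $P(\Lambda/\ell)$. Hence
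\[
V(\Lambda)=e^{-s\theta}\big(V(\Lambda-\ell)+\theta V(\Lambda/\ell)\big).
\]
For a loop, the second term is absent. By induction, independent exponentials of rate $s$ lie in $P(\Lambda)$ with probability
\[
e^{-s\theta|E(\Lambda)|}\sum_{\mathcal F}(s\theta)^{|\mathcal F|},
\]
where $\mathcal F$ runs over the edge sets of spanning forests.

Take $\Lambda=K_{A,A}$ and $s=1/A$. This probability is $e^{-\theta A}(1+\theta/A)^{A^2}$ times the probability that a random subgraph, with edge probability $\theta/(A+\theta)$, is a forest. The numbers of cycles of length $2j$ converge to independent Poisson variables with means $\theta^{2j}/2j$. Long cycles are negligible, as $\theta<1$. So the limit as $A\to\infty$ is
\[
\exp\Big(-\frac{\theta^2}2-\sum_{j\ge2}\frac{\theta^{2j}}{2j}\Big)=\sqrt{1-\theta^2}.
\]

By Hakimi's theorem, membership in $P(K_{A,A})$ is, almost surely, the rescaled condition \eqref{E_GR} for the order statistics of the two sides. These can be coupled so that they decrease to the Poisson points as $A\to\infty$. The Poisson points satisfy all but finitely many of the inequalities. The result follows.
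\end{proof}

\subsection{The asymptotics}

\begin{proof}[Proof of Theorems \ref{T_main}--\ref{T_scaling}]
Work with the coupling in Lemma \ref{L_llt}. Almost surely, $U\ne Q(Y)$ and none of the inequalities \eqref{E_GR} is an equality. By Propositions \ref{P_key} and \ref{P_round}, the following are then equivalent for all large $n$:
\begin{itemize}
\item $d$ is feasible;
\item $d$ is a degree sequence;
\item $U>Q(Y)$ and \eqref{E_GR} holds.
\end{itemize}

By Lemma \ref{L_nec} with $v=0$, feasible sequences have $T\ge-1$ for large $n$. We may therefore sum over unit intervals of $T$, using the uniform bound in Lemma \ref{L_llt}. By Lemma \ref{L_GR}, the expectation in \eqref{E_key} is asymptotic to
\[
\frac\lambda{2\pi k\sigma n}\sqrt{1-m^2\ri^2}\;\E\int_{Q(Y)}^\infty e^{-\tau}\,d\tau .
\]
The same holds for feasible sequences, which proves Theorem \ref{T_holes}.

Combining this with \eqref{E_key}, \eqref{E_prod} and Stirling's formula, we obtain Theorem \ref{T_main}, with
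\begin{equation}\label{E_C}
C_k=\frac{e^{q+\kappa}\sqrt{1-m^2\ri^2}}{\sqrt{2\pi}\,k\,\sigma\,\ri}\;\E\,e^{-Q(Y)} .
\end{equation}
This is positive, since $Q(Y)$ is finite almost surely.

Finally, insert in \eqref{E_key} a bounded continuous function of $\sqrt n\,\delta_{\lceil nx\rceil}$ and of finitely many extreme degrees. The same argument shows that, for a uniformly random degree sequence, these converge to $(\mathbf Y,\Gamma,\Gamma')$ under the law tilted by $e^{-Q(Y)}$ and conditioned on \eqref{E_GR}. As $Q$ is a continuous, non-negative quadratic form, the tilted law of $\mathbf Y$ is centered and Gaussian. Since $y^*_{\lceil nx\rceil}=G(F^{-1}(x))+O(1/n)$, Theorem \ref{T_scaling} follows.
\end{proof}

\end{document}
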